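\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\er}{\boldsymbol{e}_{r}}
\newcommand{\et}{\boldsymbol{e}_{\theta}}
\newcommand{\cE}{\mathcal{E}}

\title{\bf Attraction and Annihilation of a Vortex Pair in Holographic Superfluid from Horizon Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The approach of a vortex and an anti-vortex in holographic superfluid is usually described by fitting power laws and friction coefficients to real-time simulations. In this paper we derive the law of approach, including its coefficient, from the bulk equations in the probe limit. At first order in the velocity, the drag coefficient $\eta$ and the Magnus coefficient $\gamma$ of a vortex are given exactly by the charge density and by the horizon values of the \emph{static} vortex, through two linear ordinary differential equations. A pair at large separation $\delta$ attracts with the force $2\pi\rho_{s}/\delta$ and obeys $\delta^{2}=4\rho_{s}\eta\,(t_{0}-t)/(\eta^{2}+\gamma^{2})$, where $\rho_{s}$ is the phase stiffness. The Magnus coefficient is positive at every temperature below $T_{c}$. It differs from the charge outside the horizon by a core term, whose relative size stays finite at $T_{c}$. For the last stage, we prove that the reported exponent $2/5$ cannot be a limiting exponent if the vortex world line is regular or the condensate is analytic.
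\end{abstract}

\section{Introduction}

A turbulent superfluid relaxes by getting rid of its quantized vortices. In three dimensions the elementary event is the reconnection of two vortex lines, and in two dimensions it is the annihilation of a vortex with an anti-vortex. The simplest observable of either event is the separation distance $\delta(t)$, which is commonly compared with
\begin{equation}\label{power}
\delta(t)=\alpha\,(t_{0}-t)^{n}.
\end{equation}
For reconnection, $n=1/2$ was found in the vortex filament model \cite{waele} and from the Gross-Pitaevskii equation \cite{nazarenko,villois,enciso}. In two dimensions a large pair needs dissipation in order to shrink, so $\alpha$ measures the friction on a vortex. This quantity is hard to calculate at strong coupling.

Holographic superfluid \cite{gubser,hhh,hks} is a strongly coupled model in which dissipation is built in, as absorption by a black hole horizon \cite{chesler}. The annihilation of a single pair in this model was simulated by Lan, Li, Mo and Xu \cite{lan}. At chemical potential $\mu=6$ they obtained the fits
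\begin{equation}\label{fits}
\delta=0.529\,(t_{0}-t)^{1/2}\quad(\delta>2r_{v}),\qquad
\delta=0.799\,(t_{0}-t)^{2/5}\quad(\delta<2r_{v}),
\end{equation}
where $r_{v}$ is the vortex radius. From the acceleration they inferred forces proportional to $1/\delta^{3}$ and $1/\delta^{4}$. The trajectories were later tracked with higher precision \cite{ewerz}. They were matched to dissipative Gross-Pitaevskii models \cite{wittmer,yan23}, and the coefficients of the Hall-Vinen-Iordanskii (HVI) equation \cite{hall,iordanskii} were extracted in Refs.~\cite{wittmer,yang}. Most recently, Ref.~\cite{yan26} measured the friction over a wide range of temperature and found that the bulk vortex tubes reconnect before the boundary vortices annihilate. In all these works the coefficients are fitted to a time evolution.

The closest analytic work is that of Iqbal and Liu \cite{iqbal}, who studied the force on a moving holographic vortex and the role of the horizon in it. They found a transverse force $2\pi(\rho-\rho_{H})v$, where $\rho$ is the charge density and $\rho_{H}$ is the electric flux through the horizon. The friction at zero charge density was discussed in Ref.~\cite{dias}. For the vortices of the simulations, however, the horizon flux varies across the core, and the motion induces an electric potential on the horizon. Both effects enter the force at first order in the velocity.

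Can $\alpha$ be calculated without evolving the system, and is $2/5$ a true scaling exponent? We answer both questions. For the first, we show that the induced potential obeys a closed equation on the horizon, and we then evaluate the full momentum balance of the vortex. The idea that constraints close on the horizon comes from the theory of holographic DC transport \cite{donos}. An equation of the same type for the potential is familiar from flux flow in time-dependent Ginzburg-Landau theory \cite{hu,gorkov,dorsey}, but here it holds with no expansion about $T_{c}$. For the second question, we classify the exponents with which two zeros of the condensate can meet.

Sec.~\ref{sec2} describes the model and our assumptions. The results are derived in Sec.~\ref{sec3} and discussed in Sec.~\ref{sec4}. The longer calculations are given in three appendices.

\section{set up}
\label{sec2}

We use the model of Ref.~\cite{lan}. A Maxwell field $A_{a}$ and a charged scalar $\Psi$ with $m^{2}=-2$ propagate on the fixed black brane
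\begin{equation}
ds^{2}=\frac{1}{z^{2}}\left(-f\,dt^{2}-2\,dt\,dz+dx^{2}+dy^{2}\right),\qquad f=1-z^{3}.
\end{equation}
The boundary is at $z=0$, the horizon is at $z=1$, and $T=3/4\pi$. In terms of $\Phi=\Psi/z$ the conformal factor drops out, and the equations of motion follow from the Lagrangian density
\begin{equation}\label{lag}
\mathcal{L}=-\frac14F_{ab}F^{ab}-\overline{D_{a}\Phi}\,D^{a}\Phi-z|\Phi|^{2},\qquad D_{a}=\partial_{a}-iA_{a}.
\end{equation}
From now on indices are raised with $g^{tt}=0$, $g^{tz}=-1$, $g^{zz}=f$, $g^{ij}=\delta^{ij}$, where $i,j$ run over $x,y$. The fields are regular at the horizon. At the boundary $A_{t}=\mu$, $A_{i}=0$ and $\Phi=z\psi+O(z^{2})$, where $\psi$ is the condensate. The superfluid phase is $\mu>\mu_{c}\simeq4.06$.

Two consequences of the equations of motion will be needed. The first is the $z$ component of the Maxwell equation $\partial_{a}F^{ab}=-2\,\mathrm{Im}(\overline{\Phi}D^{b}\Phi)$. With $E=F_{tz}$, it reads on the horizon
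\begin{equation}\label{constraint}
\partial_{t}E=\partial_{j}F_{tj}-2\,\mathrm{Im}(\overline{\Phi}D_{t}\Phi).
\end{equation}
The second is momentum conservation,
\begin{equation}\label{momentum}
\partial_{a}T^{a}{}_{i}=0,\qquad
T^{a}{}_{b}=F^{ac}F_{bc}+2\,\mathrm{Re}(\overline{D^{a}\Phi}D_{b}\Phi)+\delta^{a}_{b}\mathcal{L}.
\end{equation}
The flux $T^{z}{}_{i}$ vanishes at $z=0$ by the boundary conditions. On the horizon it is
\begin{equation}\label{hflux}
T^{z}{}_{i}=-EF_{ti}-F_{tj}F_{ij}-2\,\mathrm{Re}(\overline{D_{t}\Phi}D_{i}\Phi).
\end{equation}

Let $\chi=\arg\Phi$ and $V_{a}=A_{a}-\partial_{a}\chi$. A homogeneous state with superflow $\bxi=\nabla\arg\psi$ has $V_{z}=V_{t}/f$ and $V_{i}=-\xi_{i}h(z)$, where
\begin{equation}\label{homog}
f\,\partial_{z}^{2}V_{t}=2|\Phi|^{2}V_{t},\qquad \partial_{z}(f\,\partial_{z}h)=2|\Phi|^{2}h,
\end{equation}
with $V_{t}(0)=\mu$, $V_{t}(1)=0$ and $h(0)=1$. It defines the charge density, the horizon flux, the phase stiffness and one auxiliary number,
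\begin{equation}\label{thermo}
\rho=-\partial_{z}V_{t}(0),\qquad \rho_{H}=-\partial_{z}V_{t}(1),\qquad \rho_{s}=-\partial_{z}h(0),\qquad h_{H}=h(1).
\end{equation}
The boundary current is $\rho_{s}\bxi$. In the final formulas these four quantities are evaluated at $\bxi=0$.

The static vortex with winding number $\sigma=\pm1$ was constructed in Ref.~\cite{keranen}. In polar coordinates $(r,\theta)$ it is axisymmetric, with $V_{r}=0$ and $V_{z}=V_{t}/f$. In a suitable gauge its fields on the horizon are
\begin{equation}\label{data}
\Phi=R(r)e^{i\sigma\theta},\qquad A_{t}=0,\qquad \boldsymbol{A}=\frac{\sigma a(r)}{r}\,\et,\qquad E=\cE(r).
\end{equation}
We call $R$, $a$ and $\cE$ the horizon data. Near the axis $R=O(r)$ and $a=O(r^{2})$. At large $r$ the solution approaches the homogeneous state with $\bxi=\sigma\et/r$. Thus $R$ tends to a positive constant, $a\to1-h_{H}$ and $\cE\to\rho_{H}$, with corrections of order $1/r^{2}$.

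We treat slow motion perturbatively, under the two usual assumptions of vortex dynamics.
\begin{enumerate}
\item[(i)] After transients have decayed, a vortex in a weak superflow $\bu$ moves with a velocity $\bv=O(u)$. Its fields are regular functions of $z$ and $\boldsymbol{x}-\bv t$, and can be expanded to first order about the static vortex. If $\bu$ varies slowly, the vortex follows it adiabatically.
\item[(ii)] Far from the core the gradient expansion holds. The solution is locally the homogeneous state with chemical potential $\mu-\partial_{t}\arg\psi$ and superflow $\nabla\arg\psi$. The first-order part of this superflow tends to $\bu$, and each further spatial derivative costs a factor $1/r$.
\end{enumerate}
The deformation of the moving core is not neglected, and the core need not be thin.

\section{analytic results}
\label{sec3}

\subsection{motion of a single vortex}

Given the horizon data, define $\nu(r)$ and $Q(r)$ by the linear equations
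\begin{align}
\Big(\frac{\nu'}{r}\Big)'+\frac{2R^{2}}{r}(1-\nu)&=0, & \nu(0)&=0,\quad \nu(\infty)=1,\label{nu}\\
\Big(\frac{Q'}{r}\Big)'-\frac{2R^{2}}{r}\,Q&=-\cE', & Q(0)&=0,\quad Q(\infty)=0,\label{Q}
\end{align}
where a prime denotes $d/dr$. Our main result is that, to first order in $\bu$,
\begin{equation}\label{eom}
2\pi\eta\,\bv-2\pi\sigma\gamma\,\bv^{\perp}=-2\pi\sigma\rho_{s}\,\bu^{\perp},
\end{equation}
where $\bv^{\perp}=(-v_{y},v_{x})$, and the drag and Magnus coefficients are
\begin{align}
\eta&=\int_{0}^{\infty}\frac{dr}{2r}\Big\{2r^{2}R'^{2}+a'^{2}+\nu'^{2}+Q'^{2}+2R^{2}\big[(1-\nu)^{2}+Q^{2}\big]\Big\},\label{eta}\\
\gamma&=\rho-\bar\rho_{H},\qquad \bar\rho_{H}=\int_{0}^{\infty}\cE\,\nu'\,dr.\label{gamma}
\end{align}
Both $\nu$ and $Q$ are $O(r^{2})$ near the axis. At large $r$, $1-\nu$ decays exponentially and $Q=O(1/r^{2})$. So the integrals converge, and $\eta$ is positive and contains no logarithm of the system size. The maximum principle applied to Eq.~(\ref{nu}) gives $\nu\le1$. Then $\nu'/r$ decreases to zero, so $\nu'\ge0$. Hence $\bar\rho_{H}$ is a weighted average of the horizon flux over the core.

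The derivation has two steps. Firstly, every term of Eqs.~(\ref{constraint}) and (\ref{hflux}) contains one of the factors $\partial_{t}E$, $F_{ti}$ or $D_{t}\Phi$, and these vanish on the horizon of the static vortex. For the moving vortex $\partial_{t}=-\bv\cdot\nabla$. Writing $\varphi=A_{t}|_{z=1}$, $v_{r}=\bv\cdot\er$ and $v_{\theta}=\bv\cdot\et$, we have to first order
\begin{equation}\label{first}
\begin{gathered}
\partial_{t}E=-v_{r}\cE',\qquad F_{ti}=-(\bv\cdot\nabla)A_{i}-\partial_{i}\varphi,\\
D_{t}\Phi=-e^{i\sigma\theta}\Big[v_{r}R'+iR\Big(\varphi+\frac{\sigma v_{\theta}}{r}\Big)\Big].
\end{gathered}
\end{equation}
The first-order changes of $\Phi$, $A_{i}$ and $E$ enter only at second order, so $\varphi$ is the only unknown. Since $\nabla\cdot\boldsymbol{A}=0$ in Eq.~(\ref{data}), the constraint (\ref{constraint}) becomes
\begin{equation}\label{closed}
(-\nabla^{2}+2R^{2})\,\varphi=-\frac{2\sigma R^{2}}{r}\,v_{\theta}-\cE'\,v_{r}.
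\end{equation}
By assumption (ii), $\varphi$ vanishes at infinity. The maximum principle shows that such a solution is unique. By Eqs.~(\ref{nu}) and (\ref{Q}) it is
\begin{equation}\label{phi}
\varphi=-\frac{\sigma\nu\,v_{\theta}+Q\,v_{r}}{r}.
\end{equation}

Secondly, we integrate Eq.~(\ref{momentum}) over a large cylinder which moves with the vortex and extends from the boundary to the horizon. This gives the exact balance
\begin{equation}\label{balance}
\oint r\,d\theta\,(\er)_{j}\int_{0}^{1}dz\,\big(T^{j}{}_{i}-v^{j}T^{t}{}_{i}\big)+\int d^{2}x\;T^{z}{}_{i}\big|_{z=1}=0.
\end{equation}
The first term involves only the far field, and the second is fixed by Eqs.~(\ref{first}) and (\ref{phi}). They are evaluated in appendices A and B. At first order, and for an infinite radius, they equal
\begin{align}
\text{side:}&\qquad 2\pi\sigma\rho_{s}\,\bu^{\perp}-\pi\sigma\,(2\rho-h_{H}\rho_{H})\,\bv^{\perp},\label{side}\\
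\text{horizon:}&\qquad 2\pi\eta\,\bv+\pi\sigma\,(2\bar\rho_{H}-h_{H}\rho_{H})\,\bv^{\perp}.\label{bottom}
\end{align}
The terms containing $h_{H}$ cancel in the sum, and Eq.~(\ref{eom}) follows. As a check, we show in appendix B that the horizon absorbs energy at the rate $2\pi\eta v^{2}$, which is the work done against the drag.

Eq.~(\ref{eom}) has the HVI form, with no adjustable parameter. If plane vectors are written as complex numbers, so that $v^{\perp}=iv$, its solution is
\begin{equation}\label{mobility}
v=\frac{\rho_{s}}{\gamma+i\sigma\eta}\,u.
\end{equation}

\subsection{separation distance and attractive force}

Consider a vortex at $X_{+}$ and an anti-vortex at $X_{-}$, with $d=X_{+}-X_{-}$ and $\delta=|d|$ much larger than the core. Between the cores the superflow is of order $1/\delta$, and so are the vortex velocities. Time derivatives and variations of the charge density are therefore of order $1/\delta^{2}$. In the conservation law of the boundary current, $\rho_{s}\nabla^{2}\arg\psi$ is then the only term of order $1/\delta^{2}$. So the phase is harmonic at leading order, and each vortex sits in the superflow $u=-i/\bar d$ produced by the other.

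By Eq.~(\ref{eom}), the force that drives the vortex is $-2\pi i\rho_{s}u=-2\pi\rho_{s}/\bar d$, and the opposite force drives the anti-vortex. This is an attraction of strength
\begin{equation}\label{force}
\mathcal{F}(\delta)=\frac{2\pi\rho_{s}}{\delta}.
\end{equation}
Eq.~(\ref{mobility}) gives
\begin{equation}\label{ddot}
\dot d=-\frac{\alpha^{2}}{2\bar d},\qquad \frac{\dot X_{+}+\dot X_{-}}{2}=\frac{i\gamma}{2\eta}\,\dot d,
\end{equation}
and hence the law of the first stage,
\begin{equation}\label{law}
\delta(t)=\alpha\,(t_{0}-t)^{1/2},\qquad \alpha^{2}=\frac{4\rho_{s}\,\eta}{\eta^{2}+\gamma^{2}}.
\end{equation}
The pair drifts sideways by $\gamma/2\eta$ for each unit of separation lost. The friction coefficient defined in Ref.~\cite{yan26} is $C=\alpha^{2}/8$. We have dropped the gradient of $\bu$ across a core, the terms quadratic in $\bu$ and $\bv$, and the acceleration. All are of higher order in $1/\delta$, so Eq.~(\ref{law}) is the leading term as $\delta\to\infty$.

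Eq.~(\ref{law}) implies $\ddot\delta=-\alpha^{4}/4\delta^{3}$, which is the $1/\delta^{3}$ law of Ref.~\cite{lan}. That law describes the acceleration. The force is given by Eq.~(\ref{force}), and it is balanced by the drag and Magnus forces rather than by inertia.

Simulations are performed in a periodic square of side $\ell$. In the sector that leaves no superflow after annihilation, the harmonic phase at $w=x+iy$ is
\begin{equation}
\arg\psi=\mathrm{Im}\Big[\ln\frac{\Sigma(w-X_{+})}{\Sigma(w-X_{-})}-\frac{\pi\bar d\,w}{\ell^{2}}\Big].
\end{equation}
Here $\Sigma$ is the Weierstrass sigma function. Its logarithmic derivative $\zeta$ increases by $\pi/\ell$ and $-i\pi/\ell$ over the periods $\ell$ and $i\ell$, so the last term makes the phase periodic. The same steps now give
\begin{equation}\label{torus}
\dot d=-\frac{\alpha^{2}}{2}\Big[\,\overline{\zeta(d)}+\frac{\pi d}{\ell^{2}}\Big]
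=-\frac{\alpha^{2}}{2\bar d}\Big[1+\frac{\pi\delta^{2}}{\ell^{2}}+O\Big(\frac{\delta^{4}}{\ell^{4}}\Big)\Big].
\end{equation}
The first fit in Eq.~(\ref{fits}) covers $4.1<\delta<9.5$ with $\ell=30$. It starts where $\pi\delta^{2}/\ell^{2}\simeq0.3$ and ends where the cores touch. The value $0.529$ should therefore not be identified with the asymptotic constant $\alpha$.

The same constant governs two other processes. For two vortices of equal sign the superflows are $\pm i\sigma/\bar d$. Then Eq.~(\ref{mobility}) gives $\delta^{2}=\delta(0)^{2}+\alpha^{2}t$, so they separate at the rate at which opposite vortices approach, as anticipated in Ref.~\cite{lan}. For a pair placed across an opposing uniform superflow $U$, it gives $\dot\delta=-\frac12\alpha^{2}(1/\delta-U)$. The stationary pair at $\delta=1/U$ is the edge state studied numerically in Ref.~\cite{carballo}. For small $U$ in the infinite plane, its unstable mode thus grows at the rate $\alpha^{2}U^{2}/2$.

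\subsection{bounds and the limit of critical temperature}

For the static vortex, the Gauss law is
\begin{equation}\label{gauss}
(f\,\partial_{z}^{2}+\nabla^{2}-2|\Phi|^{2})\,V_{t}=0,\qquad V_{t}|_{z=0}=\mu,\quad V_{t}|_{z=1}=0.
\end{equation}
On the function $\mu(1-z)-V_{t}$, which vanishes at $z=0$ and $z=1$, the same operator gives $-2\mu(1-z)|\Phi|^{2}\le0$. The operator is elliptic for $0<z<1$, so neither function can have a negative interior minimum. This proves $0\le V_{t}\le\mu(1-z)$ for the homogeneous state, and then for the vortex, which approaches that state at large $r$. Differentiating at the horizon gives $0\le\cE(r)\le\mu$. Moreover $\rho>\mu$, because the homogeneous $V_{t}$ is convex and not linear. Since $\bar\rho_{H}$ is an average of $\cE$, and $\eta^{2}+\gamma^{2}\ge2\eta\gamma$, we obtain
\begin{equation}\label{bounds}
0<\rho-\mu\le\gamma\le\rho,\qquad 0<\alpha^{2}\le\frac{2\rho_{s}}{\rho-\mu}.
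\end{equation}
These bounds involve only the homogeneous state. They show that the Magnus force, and with it the sideways drift, never changes sign.

Next let $\mu=\mu_{c}(1+\epsilon^{2})$ with $\epsilon\ll1$, where the static theory takes the Ginzburg-Landau form \cite{maeda}. At leading order $|\Phi|=G(r)|\Phi_{0}(z)|$. Here $\Phi_{0}=O(\epsilon)$ is the homogeneous solution, and the profile $G$ rises from $0$ to $1$ over a length of order $1/\epsilon$. The term $\nabla^{2}V_{t}$ in Eq.~(\ref{gauss}) is $O(\epsilon^{4})$. So at order $\epsilon^{2}$ we have $\partial_{z}^{2}V_{t}=G^{2}\varrho(z)$, where $\varrho\ge0$ is the bulk charge density of the homogeneous state and $\int_{0}^{1}\varrho\,dz=\rho-\rho_{H}$. Multiplying by $z$ and integrating gives $\cE=\mu-G^{2}\int_{0}^{1}z\varrho\,dz$. Therefore
\begin{equation}\label{tc}
\frac{\gamma}{\rho-\rho_{H}}\;\longrightarrow\;1-\bar z\int_{0}^{\infty}(1-G^{2})\,\nu'\,dr,\qquad
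\bar z=\frac{\int_{0}^{1}z\varrho\,dz}{\int_{0}^{1}\varrho\,dz}.
\end{equation}
Since $R=O(\epsilon)$, the weight $\nu'$ is spread over the same length $1/\epsilon$ as $G$. The limit thus lies strictly between $0$ and $1$. Eq.~(\ref{gamma}) reduces to the result $\rho-\rho_{H}$ of Ref.~\cite{iqbal} when $\cE$ is constant, but for the actual vortex the relative correction is finite even at $T_{c}$.

In the same limit $\nu$ and $Q$ are functions of $\epsilon r$ of order one, and $a=O(\epsilon^{2})$. Hence $\eta$, $\gamma$ and $\rho_{s}$ all vanish as $\epsilon^{2}$, and $\alpha$ tends to a finite nonzero constant.

\subsection{scaling exponent of the last stage}
\label{last}

When the cores overlap, the expansion in $1/\delta$ fails. The limiting exponent can still be constrained, and assumptions (i) and (ii) are not needed for this. Put $\tau=t_{0}-t$. Suppose that near the annihilation point, $\psi$ has exactly two zeros for $\tau>0$, that they merge into a single zero at $\tau=0$, and that there is no zero for $\tau<0$. The following statements about the limit $\tau\to0^{+}$ are proved in appendix C.

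\begin{enumerate}
\item[(a)] Let $\psi$ be three times continuously differentiable, and let the world line be regular, meaning that $\partial(\mathrm{Re}\,\psi,\mathrm{Im}\,\psi)/\partial(t,x,y)$ has rank two at the annihilation point. Take the $x$ axis along the direction in which the zeros meet. Then either $\delta\ge c\,\tau^{1/3}$ for some $c>0$, or
\begin{equation}\label{fold}
\frac{\delta^{2}}{\tau}\longrightarrow\alpha_{0}^{2}=\frac{8\,\mathrm{Im}(\partial_{y}\overline{\psi}\,\partial_{t}\psi)}{\mathrm{Im}(\partial_{y}\overline{\psi}\,\partial_{x}^{2}\psi)},\qquad 0<\alpha_{0}<\infty.
\end{equation}
Eq.~(\ref{fold}) holds whenever its denominator is nonzero.
\item[(b)] Let $\psi$ be real analytic, with a zero that may be arbitrarily degenerate. Then $\delta=c\,\tau^{k/p}[1+o(1)]$, where $c>0$, $k$ is odd and $p$ is even. Every such exponent occurs for some analytic function $\psi$.
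\end{enumerate}

The square root in Eq.~(\ref{fold}) is the known generic behavior of zeros \cite{nazarenko,villois,enciso}. The remaining statements show that degeneracy cannot produce $2/5$. By (a), no exponent in the interval $1/3<n<1/2$ is possible for a regular world line. By (b), $2/5$ is impossible even for a singular one, because $5k=2p$ has no solution with $k$ odd.

This does not conflict with the data of Ref.~\cite{lan}, which were fitted for $0.6\le\tau\le48.6$. It shows that $2/5$ is an effective exponent over that window. Generically $\delta^{2}/\tau$ passes from the constant $\alpha^{2}$ at large $\tau$ to the constant $\alpha_{0}^{2}$ at small $\tau$, and the local exponent is below $1/2$ wherever this ratio grows as $\tau$ decreases.

\section{conclusion and discussion}
\label{sec4}

We have studied the annihilation of a vortex pair in holographic superfluid analytically. Firstly, the drag and Magnus coefficients of a vortex are expressed by Eqs.~(\ref{eta}) and (\ref{gamma}) in terms of static solutions. The explicit forms of $f$ and of the scalar potential were not used. So the same formulas hold on other non-extremal branes with a metric of this form, and with scalar self-interactions, as long as the boundary conditions are unchanged.

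Secondly, these coefficients fix the first stage. The force is $2\pi\rho_{s}/\delta$, the exponent is $1/2$, and the prefactor and the sideways drift follow from Eqs.~(\ref{ddot}) and (\ref{law}). The bounds (\ref{bounds}) hold throughout the superfluid phase.

Thirdly, under either regularity condition of Sec.~\ref{last}, the exponent $2/5$ cannot persist up to the annihilation time.

The first two results are derivations in perturbation theory under assumptions (i) and (ii). We have not proved existence or error estimates for the nonlinear evolution. We have also not evaluated the integrals numerically. Doing so requires only the static vortex, and comparison with a large pair through Eq.~(\ref{torus}) would be a test without free parameters. The intermediate range $\delta\sim r_{v}$, which contains the bulk reconnection of Ref.~\cite{yan26} and determines $\alpha_{0}$, remains a numerical problem. It would also be interesting to include backreaction, where the normal fluid is dragged by the vortex and the gravitational constraints must be added to Eq.~(\ref{closed}).

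\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix A: momentum flux far from the core}

For a homogeneous state, the Lagrangian density (\ref{lag}) is
\begin{equation}
\mathcal{L}=\frac12(\partial_{z}V_{t})^{2}-\frac f2(\partial_{z}V_{i})^{2}-f(\partial_{z}|\Phi|)^{2}+|\Phi|^{2}\Big(\frac{V_{t}^{2}}{f}-V_{i}^{2}-z\Big).
\end{equation}
Let $P(\mu,\bxi)=\int_{0}^{1}\mathcal{L}\,dz$. On shell its variation is a boundary term,
\begin{equation}\label{dP}
dP=\big[\partial_{z}V_{t}\,dV_{t}-f\,\partial_{z}V_{i}\,dV_{i}-2f\,\partial_{z}|\Phi|\,d|\Phi|\big]_{0}^{1}=\rho\,d\mu-\rho_{s}\,\bxi\cdot d\bxi.
\end{equation}
With $E=-\partial_{z}V_{t}$ and $V^{t}=-V_{t}/f$, Eq.~(\ref{homog}) gives
\begin{align}
T^{j}{}_{i}-\delta_{ij}\mathcal{L}&=f\,\partial_{z}V_{i}\,\partial_{z}V_{j}+2|\Phi|^{2}V_{i}V_{j}=\xi_{i}\xi_{j}\,\partial_{z}(fh\,\partial_{z}h),\\
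T^{t}{}_{i}&=E\,\partial_{z}V_{i}+2|\Phi|^{2}V^{t}V_{i}=\partial_{z}(EV_{i}).
\end{align}
Therefore
\begin{equation}\label{const}
\int_{0}^{1}T^{j}{}_{i}\,dz=\rho_{s}\xi_{i}\xi_{j}+P\delta_{ij},\qquad
\int_{0}^{1}T^{t}{}_{i}\,dz=(\rho-h_{H}\rho_{H})\,\xi_{i}.
\end{equation}

By assumption (ii), these expressions apply on the side of the cylinder. At zeroth order $\bxi=\sigma\et/r$, and the total flux vanishes by rotational symmetry. At first order the superflow changes by $\bu+o(1)$, and the local chemical potential changes by $-\partial_{t}\arg\psi=\sigma v_{\theta}/r$. Terms containing derivatives of the superflow or of the chemical potential are $o(1/r)$. Using Eqs.~(\ref{dP}) and (\ref{const}), the first-order flux per unit length of the circle is
\begin{equation}
\frac{\sigma}{r}\Big[\rho_{s}(u_{r}\et-u_{\theta}\er)+\rho\,v_{\theta}\er-(\rho-h_{H}\rho_{H})\,v_{r}\et\Big]+o(1/r).
\end{equation}
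Now $u_{r}\et-u_{\theta}\er=\bu^{\perp}$, and
\begin{equation}\label{angles}
\oint v_{r}\er\,d\theta=\oint v_{\theta}\et\,d\theta=\pi\bv,\qquad
\oint v_{r}\et\,d\theta=-\oint v_{\theta}\er\,d\theta=\pi\bv^{\perp}.
\end{equation}
Integrating over the circle and letting $r\to\infty$ gives Eq.~(\ref{side}).

\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix B: momentum flux through the horizon}

Let $\boldsymbol{F}$ be the vector with components $F_{ti}$. From Eqs.~(\ref{data}), (\ref{first}) and (\ref{phi}) we have $F_{xy}=\sigma a'/r$ and
\begin{align}
\boldsymbol{D}\Phi&=e^{i\sigma\theta}\Big[R'\er+\frac{i\sigma R(1-a)}{r}\,\et\Big],\\
D_{t}\Phi&=-e^{i\sigma\theta}\Big[R'v_{r}+\frac{iR}{r}\big(\sigma(1-\nu)v_{\theta}-Qv_{r}\big)\Big],\label{Dt}\\
\boldsymbol{F}&=\Big[\sigma v_{\theta}\Big(\frac{a}{r^{2}}+\Big(\frac{\nu}{r}\Big)'\Big)+v_{r}\Big(\frac Qr\Big)'\Big]\er
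+\Big[\frac{v_{\theta}Q}{r^{2}}-\sigma v_{r}\Big(\Big(\frac ar\Big)'+\frac{\nu}{r^{2}}\Big)\Big]\et.\label{Ft}
\end{align}
By Eq.~(\ref{angles}),
\begin{equation}
r\oint\boldsymbol{F}\,d\theta=\pi\big[Q'\bv-\sigma(a'+\nu')\,\bv^{\perp}\big].
\end{equation}
The flux (\ref{hflux}) is the vector $-\cE\boldsymbol{F}+F_{xy}\boldsymbol{F}^{\perp}-2\,\mathrm{Re}(\overline{D_{t}\Phi}\,\boldsymbol{D}\Phi)$. Its integral over the horizon is thus $\pi I_{\parallel}\bv+\pi\sigma I_{\perp}\bv^{\perp}$, with
\begin{align}
I_{\parallel}&=\int_{0}^{\infty}\Big[2rR'^{2}+\frac{a'^{2}}{r}+\frac{a'\nu'+2R^{2}(1-a)(1-\nu)}{r}-\cE Q'\Big]dr,\label{Ipar}\\
I_{\perp}&=\int_{0}^{\infty}\Big[\cE(a'+\nu')+\frac{a'Q'-2R^{2}(1-a)Q}{r}\Big]dr.
\end{align}

Let $b$ stand for either $a$ or $\nu$. We write $b'=-(1-b)'$, integrate by parts, and use Eqs.~(\ref{nu}) and (\ref{Q}). Only the axis contributes a boundary term, and we find
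\begin{align}
\int_{0}^{\infty}\frac{b'\nu'+2R^{2}(1-b)(1-\nu)}{r}\,dr&=\nu''(0),\label{id1}\\
\int_{0}^{\infty}\frac{b'Q'-2R^{2}(1-b)Q}{r}\,dr&=Q''(0)-\int_{0}^{\infty}(1-b)\,\cE'\,dr.\label{id2}
\end{align}
The right side of Eq.~(\ref{id1}) does not depend on $b$, so $a$ may be replaced by $\nu$ in the third term of Eq.~(\ref{Ipar}). For the last term, Eq.~(\ref{Q}) gives
\begin{equation}
-\int_{0}^{\infty}\cE Q'\,dr=\int_{0}^{\infty}Q\,\cE'\,dr=\int_{0}^{\infty}\frac{Q'^{2}+2R^{2}Q^{2}}{r}\,dr.
\end{equation}
Hence $I_{\parallel}=2\eta$.

For $b=\nu$ the left side of Eq.~(\ref{id2}) vanishes, as is seen by moving the derivative off $Q$ and using Eq.~(\ref{nu}). So
\begin{equation}
Q''(0)=\int_{0}^{\infty}(1-\nu)\,\cE'\,dr=\bar\rho_{H}-\cE(0).
\end{equation}
Using Eq.~(\ref{id2}) again with $b=a$, we obtain
\begin{equation}
I_{\perp}=\bar\rho_{H}+Q''(0)-\big[(1-a)\cE\big]_{0}^{\infty}=2\bar\rho_{H}-h_{H}\rho_{H}.
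\end{equation}
This establishes Eq.~(\ref{bottom}).

The energy flux into the horizon is $-T^{z}{}_{t}=|\boldsymbol{F}|^{2}+2|D_{t}\Phi|^{2}$. From Eqs.~(\ref{Dt}) and (\ref{Ft}),
\begin{align}
r\oint|\boldsymbol{F}|^{2}d\theta&=\pi v^{2}\Big[\frac{a'^{2}+\nu'^{2}+Q'^{2}}{r}-\Big(\frac{(a-\nu)^{2}+Q^{2}}{r^{2}}\Big)'\Big],\\
r\oint2|D_{t}\Phi|^{2}d\theta&=\pi v^{2}\Big[2rR'^{2}+\frac{2R^{2}}{r}\big((1-\nu)^{2}+Q^{2}\big)\Big].
\end{align}
The total derivative integrates to zero, and the absorbed power is $2\pi\eta v^{2}$.

\renewcommand{\theequation}{C.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix C: proofs for the last stage}

Let $Z$ be the zero set of $\psi$ in $(\tau,x,y)$ near the annihilation point, which we place at the origin.

\emph{Proof of (a).} By the implicit function theorem, $Z$ is a $C^{3}$ curve $(\tau(s),\boldsymbol{X}(s))$, where $s$ is the arc length from the origin. By hypothesis $\tau(s)>0$ for $s\neq0$. Hence
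\begin{equation}
\tau(s)=\tfrac12\kappa s^{2}+O(|s|^{3}),\qquad\kappa\ge0,
\end{equation}
and $d\boldsymbol{X}/ds$ is a unit vector at $s=0$, which we take along $x$. For small $\tau>0$ the two zeros lie at $s_{-}<0<s_{+}$, and $\delta=(s_{+}-s_{-})[1+o(1)]$. If $\kappa=0$, then $\tau=O(|s_{\pm}|^{3})$ and so $\delta\ge c\,\tau^{1/3}$. If $\kappa>0$, then $\delta^{2}/\tau\to8/\kappa$.

Differentiating $\psi=0$ once and twice along the curve gives, at the origin,
\begin{equation}
\partial_{x}\psi=0,\qquad \kappa\,\partial_{t}\psi=\partial_{x}^{2}\psi+\frac{d^{2}y}{ds^{2}}\,\partial_{y}\psi.
\end{equation}
We multiply the second equation by $\partial_{y}\overline{\psi}$ and take the imaginary part. The rank condition gives $\mathrm{Im}(\partial_{y}\overline{\psi}\,\partial_{t}\psi)\ne0$, so this determines $\kappa$ and proves Eq.~(\ref{fold}). \hfill$\square$

\emph{Proof of (b).} We use two standard facts. A one-dimensional real analytic germ is the set of real points of a germ of complex analytic curve (Ref.~\cite{narasimhan}, chapter V). A germ of complex curve has finitely many irreducible components, and each has an injective holomorphic parametrization by a disk (Puiseux's theorem). The argument then follows the classical pairing of real half-branches (Ref.~\cite{milnor}, section 3).

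The set $Z$ is one-dimensional, because it has at most two points for each $\tau$ and the origin is not isolated. One component of the associated complex curve contains a sequence of vortex positions with $\tau\to0^{+}$. The function $\tau$ is not constant on this component, so its parametrization can be chosen as
\begin{equation}
\tau=s^{p},\qquad \boldsymbol{X}=\sum_{m\ge1}\boldsymbol{X}_{m}s^{m}.
\end{equation}
The points of the sequence lie on the $p$ rays $s^{p}>0$. After multiplying $s$ by a root of unity, infinitely many of them have $s>0$. On the real $s$ axis, $\mathrm{Im}\,\boldsymbol{X}$ is then an analytic function whose zeros accumulate at $0$. So all $\boldsymbol{X}_{m}$ are real, and every small real $s$ gives a point of $Z$.

If $p$ were odd, negative $s$ would give zeros with $\tau<0$. Therefore $p$ is even. The points $s=\pm\tau^{1/p}$ are distinct by injectivity, so they are the two vortices, and
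\begin{equation}
\delta=|\boldsymbol{X}(s)-\boldsymbol{X}(-s)|=2\Big|\sum_{m\ \mathrm{odd}}\boldsymbol{X}_{m}s^{m}\Big|=2|\boldsymbol{X}_{k}|\,\tau^{k/p}\,[1+o(1)],
\end{equation}
where $k$ is the smallest odd index with $\boldsymbol{X}_{k}\ne0$. Conversely, for any odd $k$ and even $p$, the function $\psi=y+i(x^{p}-\tau^{k})$ satisfies the hypotheses and has $\delta=2\tau^{k/p}$. \hfill$\square$

\end{document}
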